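\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of intermittency for aggregated superpositions\\
of Ornstein--Uhlenbeck type processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grahovac, Leonenko, Sikorskii and Taqqu showed that the high order moments of
integrated and partial sum supOU processes grow like $t^{q-\alpha}$, where
$\alpha$ is the dependence parameter. We give a short proof that treats both
processes, all $\alpha>0$ and all real $q\ge\max\{2,2\alpha\}$ in one argument.
It differentiates a characteristic function once and uses elementary bounds on a
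kernel. The only moment assumed finite is the one being estimated.
\end{abstract}

\section{Introduction}

Superpositions of Ornstein--Uhlenbeck type (supOU) processes, introduced by
Barndorff-Nielsen \cite{BN}, are stationary processes whose marginal law and
correlation function can be chosen separately. Let $X$ be a centered non-Gaussian
supOU process with correlations decaying like $t^{-\alpha}$, and let $Y(t)$ be its
integral or its partial sum up to time $t$. The main result of Grahovac,
Leonenko, Sikorskii and Taqqu \cite[Section 4]{GLST} is that, if $X$ has an
analytic cumulant function, then
\begin{equation}\label{e:intro}
\E|Y(t)|^q=t^{q-\alpha+o(1)},\qquad t\to\infty,
\end{equation}
for every real $q\ge q^*$, where $q^*$ is the least even integer exceeding
$2\alpha$. The exponent is not proportional to $q$, a property called
\emph{intermittency}.

The proof in \cite{GLST} starts from explicit formulas for the cumulants, one for
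each type of aggregation, and finds their asymptotics by Karamata theory. It then
expands the even moments in Bell polynomials, distinguishes three cases according
to the value of $\alpha$, and reaches the remaining orders by convexity. A special
superposition had been treated earlier in \cite{GLSTe}. Lower order moments and
infinite variance were studied afterwards in \cite{GLT19,GLT21}. We know of no
earlier proof of \eqref{e:intro} that does without the cumulant expansion.

None of these steps is needed here. We write $Y(t)$ as the integral of a kernel
$f_t\ge0$ against a L\'evy basis and show that, up to constant factors,
\begin{equation}\label{e:plan}
\E|Y(t)|^q\asymp\Big(\int f_t^2\Big)^{q/2}+\int f_t^q .
\end{equation}
We never compute the integrals. The total mass and the height of $f_t$ bound them
from above, and a single rectangle bounds them from below.

Relation \eqref{e:plan} is an instance of Rosenthal's inequality \cite{Ros}, whose
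infinitely divisible form is known \cite{Tur,Dir}. We do not assume it, but prove
it in a few lines from a zero bias identity. The zero bias transformation is due
to Goldstein and Reinert \cite{GR}. Its additive form for infinitely divisible
laws is in Arras and Houdr\'e \cite[Section 3]{AH}, who build on \cite{HPS}; see
also \cite{GK}. Chen, Rai\v{c} and Th\`anh \cite{CRT} used zero biasing to prove
Rosenthal's upper bound for independent sums. Bounding a power of a kernel by its
height and mass is a familiar device, used for mixed moving averages in
\cite{GM}. Our contribution is to observe that these elementary tools suffice for
the whole theorem.

Section \ref{sec2} recalls the definition of intermittency and proves the moment
inequality. Section \ref{sec3} applies it to supOU processes. The kernel is
estimated, and the theorem proved, in Section \ref{sec4}.

\section{Intermittency}\label{sec2}

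We use the terminology of \cite{GLST}.

\begin{definition}
Let $Y=\{Y(t),\,t\ge0\}$ be a process with finite moments of order $q>0$. Its
\textbf{scaling function} at $q$ is
\[
\tau_Y(q)=\lim_{t\to\infty}\frac{\log\E|Y(t)|^q}{\log t},
\]
whenever this limit exists. The process is \textbf{intermittent} if
$\tau_Y(p)/p<\tau_Y(r)/r$ for some $p<r$.
\end{definition}

Write $\kappa_Z(\zeta)=\log\E e^{i\zeta Z}$. The centered infinitely divisible
laws with finite variance are exactly those of Kolmogorov's form
\begin{equation}\label{e:kolm}
\kappa_Z(\zeta)=\int_\R\frac{e^{i\zeta x}-1-i\zeta x}{x^2}\,K(dx),
\end{equation}
where $K$ is a finite measure and the integrand is $-\zeta^2/2$ at $x=0$. Moreover,
$\E Z^2=K(\R)$; see \cite[Section 28]{Bil}. Throughout, $|x|^0=1$ for all $x$, and
$A\asymp B$ means that $A/B$ lies between two positive constants.

\begin{lemma}\label{l:mom}
Let $Z$ satisfy \eqref{e:kolm} with $V=K(\R)>0$. If $q\ge2$ and $\E|Z|^q<\infty$,
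then
\[
\E|Z|^q\asymp V^{q/2}+\int_\R|x|^{q-2}K(dx),
\]
with constants depending only on $q$.
\end{lemma}

\begin{proof}
Take $J$ with law $K/V$ and $U$ uniform on $(0,1)$, with $Z,J,U$ independent. We
compute the derivative of $\phi(\zeta)=\E e^{i\zeta Z}$ in two ways. The integrand
in \eqref{e:kolm} has $\zeta$-derivative $-\zeta\,\E e^{i\zeta Ux}$, which is
bounded in $x$. Hence
\[
\phi'(\zeta)=\phi(\zeta)\kappa_Z'(\zeta)=-\zeta V\,\E e^{i\zeta(Z+UJ)}.
\]
Since $\E Z=0$, we also have
\[
\phi'(\zeta)=\E\big[iZ(e^{i\zeta Z}-1)\big]=-\zeta\,\E\big[Z^2e^{i\zeta UZ}\big].
\]
A finite measure is determined by its Fourier transform, so
$\E[Z^2h(UZ)]=V\,\E h(Z+UJ)$ for every Borel function $h\ge0$. Put $p=q-2$ and
choose $h(x)=|x|^p$. As $\E U^p=1/(q-1)$, we get
\begin{equation}\label{e:zb}
a:=\E|Z|^q=(q-1)V\,\E|Z+UJ|^p .
\end{equation}
Let
\[
B=(q-1)V\,\E|Z|^p,\qquad R=(q-1)V\,\E|UJ|^p=\int_\R|x|^pK(dx).
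\]
Applying $|x+y|^p\le2^p(|x|^p+|y|^p)$ to $Z+UJ$ and to $UJ=(Z+UJ)-Z$ gives
\[
a\le2^p(B+R),\qquad R\le2^p(a+B).
\]
By Jensen's inequality, $V^{q/2}\le a$ and $B\le(q-1)Va^{1-2/q}\le(q-1)a$. Thus
$R\le2^pqa$, and the lower bound on $a$ follows. For the upper bound, either
$a\le2^{p+1}R$, or $a\le2^{p+1}B\le2^{p+1}(q-1)Va^{1-2/q}$. In the second case
$a\le\big(2^{p+1}(q-1)V\big)^{q/2}$, because $0<a<\infty$.
\end{proof}

\section{SupOU processes}\label{sec3}

\subsection{Preliminaries}

Let $\pi$ be a probability measure on $(0,\infty)$ and put $M=\pi\times Leb$ on
$(0,\infty)\times\R$. Let $L$ be an infinitely divisible random variable with
Gaussian variance $b\ge0$, L\'evy measure $\mu$ and $\E\log(1+|L|)<\infty$. The
associated \emph{L\'evy basis} $\Lambda$ is the independently scattered random
measure with $\kappa_{\Lambda(A)}=M(A)\kappa_L$. If $f$ is $\Lambda$-integrable,
then $\int f\,d\Lambda$ is infinitely divisible, with
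\begin{equation}\label{e:rule}
\kappa_{\int f\,d\Lambda}(\zeta)=\int\kappa_L(\zeta f)\,dM ,
\end{equation}
and its L\'evy measure is the image of $\mu\times M$ under $(x,w)\mapsto xf(w)$,
with the origin removed \cite[Proposition 2.6 and Theorem 2.7]{RR}.

The \emph{supOU process} is (a measurable version of) the stationary process
\[
X(u)=\int g_u\,d\Lambda,\qquad
g_u(\xi,s)=e^{s-\xi u}\,\mathbf 1\{s\le\xi u\}.
\]
Note that
\begin{equation}\label{e:g}
0\le g_u\le1,\qquad \int_\R g_u(\xi,s)^r\,ds=1/r\quad(r>0).
\end{equation}

For the rest of this section, fix $q\ge2$ and suppose that $X$ is non-Gaussian,
$\E X(0)=0$ and $\E|X(0)|^q<\infty$. We first transfer these assumptions to $L$.
For $r\ge2$, an infinitely divisible law has a finite absolute moment of order $r$
if and only if its L\'evy measure does \cite[Corollary 25.8]{Sato}. By
\eqref{e:g}, the L\'evy measure of $X(0)$ has $r$-th absolute moment
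$r^{-1}\int|x|^r\mu(dx)$. Also $\mu\ne0$, since $X$ is non-Gaussian. So, with
$K_L=b\delta_0+x^2\mu(dx)$,
\begin{equation}\label{e:lambda}
0<\lambda_r:=\int_\R|x|^{r-2}K_L(dx)<\infty\qquad\text{for }r\in\{2,q\}.
\end{equation}
Finally, $\E L=\E X(0)=0$ by \eqref{e:rule} and \eqref{e:g}, so $L$ satisfies
\eqref{e:kolm} with $K=K_L$.

\subsection{Integrated and partial sum process}

The integrated process $X^*(t)=\int_0^tX(u)\,du$ and the partial sum process
$X^+(t)=\sum_{u=1}^{\lfloor t\rfloor}X(u)$ are both of the form
\[
Y(t)=\int_{(0,t]}X(u)\,m(du),
\]
where $m$ is Lebesgue measure or counting measure on the integers. In both cases
$t/2\le m((0,t])\le t$ for $t\ge1$. By stationarity and Minkowski's inequality,
$\E|Y(t)|^q\le t^q\,\E|X(0)|^q<\infty$. Put
\[
f_t=\int_{(0,t]}g_u\,m(du),\qquad N_r(t)=\int f_t^r\,dM .
\]

Since $L$ is centered with variance $\lambda_2$, the map $f\mapsto\int f\,d\Lambda$
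is a constant multiple of a linear isometry from $L^2(M)$ into $L^2(P)$. It
therefore commutes with integration in $u$, and $Y(t)=\int f_t\,d\Lambda$ almost
surely. By \eqref{e:rule}, $Y(t)$ satisfies \eqref{e:kolm} with the measure $K_t$
given by
\begin{equation}\label{e:Kt}
\int_\R h\,dK_t=\iint h\big(xf_t(w)\big)\,f_t(w)^2\,K_L(dx)\,M(dw).
\end{equation}
In particular, $\int|x|^{r-2}K_t(dx)=\lambda_rN_r(t)$. Lemma \ref{l:mom} and
\eqref{e:lambda} now give
\begin{equation}\label{e:two}
\E|Y(t)|^q\asymp N_2(t)^{q/2}+N_q(t),\qquad t\ge1,
\end{equation}
with constants that do not depend on $t$.

\section{Intermittency of the aggregated processes}\label{sec4}

The dependence assumption of \cite{GLST} is that $\pi((0,x])\sim\ell(1/x)x^\alpha$
as $x\downarrow0$, with $\alpha>0$ and $\ell$ slowly varying at infinity. Since
$\log\ell(t)/\log t\to0$, it implies
\begin{equation}\label{e:pi}
\lim_{x\downarrow0}\frac{\log\pi((0,x])}{\log x}=\alpha ,
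\end{equation}
which is all that we use.

\begin{lemma}\label{l:ker}
Assume \eqref{e:pi} and let $0<\beta<\alpha$. There is a constant $C_\beta<\infty$
such that, for all $r\ge2$ and $t\ge1$,
\[
\Big(\frac{t}{2e^2}\Big)^r\pi((0,1/t])\;\le\;N_r(t)\;\le\;
C_\beta\,t^{\max\{1,\,r-\beta\}} .
\]
\end{lemma}

\begin{proof}
The rectangle $(0,1/t]\times[-1,0]$ has $M$-measure $\pi((0,1/t])$. On it,
$g_u\ge e^{-2}$ for all $u\in(0,t]$, so $f_t\ge t/(2e^2)$. This is the lower bound.

By \eqref{e:g}, we have $f_t\le t$ and $\int_\R f_t(\xi,s)\,ds\le t$. As a function
of $u$, the kernel $g_u(\xi,s)$ vanishes for $u<s/\xi$ and then decreases from $1$
at exponential rate $\xi$. Its integral over $u$ is thus $1/\xi$, and its sum over
the integers is at most $1+1/\xi$. Hence also $f_t\le1+1/\xi$. With
$\gamma=\min\{\beta,r-1\}$, it follows that
\[
f_t^r=f_t^{\gamma}\,f_t^{r-1-\gamma}\,f_t\le(1+1/\xi)^\beta\,t^{r-1-\gamma}f_t .
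\]
Integrating over $s$ and then over $\xi$ gives $N_r(t)\le C_\beta t^{r-\gamma}$,
where $C_\beta=\int(1+1/\xi)^\beta\pi(d\xi)$ and $r-\gamma=\max\{1,r-\beta\}$. The
constant is finite because, by \eqref{e:pi},
\[
\int\xi^{-\beta}\pi(d\xi)=\beta\int_0^\infty x^{-\beta-1}\pi((0,x])\,dx<\infty .
\qedhere
\]
\end{proof}

The last sentence of the following theorem is the main result of \cite{GLST}, for
both types of aggregation.

\begin{theorem}\label{t:main}
Let $X$ be a non-Gaussian supOU process with mean zero, and suppose that $\pi$
satisfies \eqref{e:pi} with $\alpha>0$. Let $Y$ be either $X^*$ or $X^+$. If
$q\ge\max\{2,2\alpha\}$ and $\E|X(0)|^q<\infty$, then
\[
\tau_Y(q)=q-\alpha .
\]
In particular, if $\kappa_{X(0)}$ is analytic near the origin and $q^*$ is the
least even integer exceeding $2\alpha$, then $\tau_Y(q)=q-\alpha$ for all
$q\ge q^*$, we have $\tau_Y(p)/p<\tau_Y(r)/r$ whenever $q^*\le p<r$, and $Y$ is
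intermittent.
\end{theorem}

\begin{proof}
Let $0<\beta<\alpha$. Insert Lemma \ref{l:ker} into \eqref{e:two}. Since $q\ge2$,
there are constants $c,C>0$ such that, for all $t\ge1$,
\begin{equation}\label{e:final}
c\,t^q\,\pi((0,1/t])\le\E|Y(t)|^q
\le C\big(t^{\max\{q/2,\,q-q\beta/2\}}+t^{\max\{1,\,q-\beta\}}\big)
\le2C\,t^{\max\{q/2,\,q-\beta\}} .
\end{equation}
The left side is $t^{q-\alpha+o(1)}$ by \eqref{e:pi}. The last exponent equals
$q-\beta$, because $q\ge2\alpha>2\beta$. Take logarithms, divide by $\log t$, and
let $t\to\infty$ and then $\beta\uparrow\alpha$. This shows that $\tau_Y(q)$ exists
and equals $q-\alpha$.

If $\kappa_{X(0)}$ is analytic near the origin, then all moments of $X(0)$ are
finite. The remaining claims follow since $q^*\ge\max\{2,2\alpha\}$ and
$1-\alpha/q$ is strictly increasing in $q$.
\end{proof}

The two remarks below are by-products and play no part in the proof.

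\begin{remark}
The argument also covers $2\le q<2\alpha$. The function $f_t$ dominates the sum of
the nonnegative functions $f_1(\xi,s-j\xi)$, $0\le j<\lfloor t\rfloor$, so
$N_2(t)\ge\lfloor t\rfloor N_2(1)$. By \eqref{e:two}, $\E|Y(t)|^q\ge c\,t^{q/2}$.
Since \eqref{e:final} used only $q\ge2$, we obtain
\[
\tau_Y(q)=\max\{q/2,\;q-\alpha\}
\qquad\text{for every $q\ge2$ with }\E|X(0)|^q<\infty .
\]
Scaling functions of this broken line shape were found for $X^*$ in \cite{GLT19}.
\end{remark}

\begin{remark}
The growth rates of the cumulants, from which \cite{GLST} starts, can be read off
as well. Let $n\ge\alpha+1$ be an integer, and suppose that the $n$-th cumulant
$\kappa_X^{(n)}$ of $X(0)$ exists and is nonzero. By \eqref{e:Kt} and \eqref{e:g},
the $n$-th cumulant of $Y(t)$ is
$\int x^{n-2}K_t(dx)=n\,\kappa_X^{(n)}N_n(t)$. By Lemma \ref{l:ker}, its absolute
value is $t^{n-\alpha+o(1)}$.
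\end{remark}

\begin{thebibliography}{99}

\bibitem{AH} Arras, B. and Houdr\'e, C. (2019). \emph{On Stein's Method for
Infinitely Divisible Laws with Finite First Moment}. Springer. arXiv:1712.10051.

\bibitem{BN} Barndorff-Nielsen, O.~E. (2001). Superposition of Ornstein--Uhlenbeck
type processes. \emph{Theory Probab. Appl.} \textbf{45} 175--194.

\bibitem{Bil} Billingsley, P. (1995). \emph{Probability and Measure}, 3rd ed.
Wiley.

\bibitem{CRT} Chen, L.~H.~Y., Rai\v{c}, M. and Th\`anh, L.~V. (2021). On the error
bound in the normal approximation for Jack measures. \emph{Bernoulli} \textbf{27}.
arXiv:1902.03476.

\bibitem{Dir} Dirksen, S. (2014). It\^o isomorphisms for $L^p$-valued Poisson
stochastic integrals. \emph{Ann. Probab.} \textbf{42} 2595--2643.

\bibitem{GK} Goldstein, L. and Kemp, T. (2024). Bias and division in the free
world. arXiv:2403.19860.

\bibitem{GR} Goldstein, L. and Reinert, G. (1997). Stein's method and the zero bias
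transformation with application to simple random sampling. \emph{Ann. Appl.
Probab.} \textbf{7} 935--952.

\bibitem{GLST} Grahovac, D., Leonenko, N.~N., Sikorskii, A. and Taqqu, M.~S.
(2019). The unusual properties of aggregated superpositions of Ornstein--Uhlenbeck
type processes. \emph{Bernoulli} \textbf{25} 2029--2050. arXiv:1708.02178.

\bibitem{GLSTe} Grahovac, D., Leonenko, N.~N., Sikorskii, A. and Te\v{s}njak, I.
(2016). Intermittency of superpositions of Ornstein--Uhlenbeck type processes.
\emph{J. Stat. Phys.} \textbf{165} 390--408.

\bibitem{GLT19} Grahovac, D., Leonenko, N.~N. and Taqqu, M.~S. (2019). Limit
theorems, scaling of moments and intermittency for integrated finite variance supOU
processes. \emph{Stochastic Process. Appl.} \textbf{129} 5113--5150.

\bibitem{GLT21} Grahovac, D., Leonenko, N.~N. and Taqqu, M.~S. (2021).
Intermittency and infinite variance: the case of integrated supOU processes.
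\emph{Electron. J. Probab.} \textbf{26}, no.~56, 1--31.

\bibitem{GM} Grahovac, D. and Miki\'c, M. (2026). Limit theorems for integrated
mixed moving average processes. arXiv:2612.07117.

\bibitem{HPS} Houdr\'e, C., P\'erez-Abreu, V. and Surgailis, D. (1998).
Interpolation, correlation identities, and inequalities for infinitely divisible
variables. \emph{J. Fourier Anal. Appl.} \textbf{4} 651--668.

\bibitem{RR} Rajput, B.~S. and Rosi\'nski, J. (1989). Spectral representations of
infinitely divisible processes. \emph{Probab. Theory Related Fields} \textbf{82}
451--487.

\bibitem{Ros} Rosenthal, H.~P. (1970). On the subspaces of $L^p$ ($p>2$) spanned by
sequences of independent random variables. \emph{Israel J. Math.} \textbf{8}
273--303.

\bibitem{Sato} Sato, K. (1999). \emph{L\'evy Processes and Infinitely Divisible
Distributions}. Cambridge University Press.

\bibitem{Tur} Turner, M.~D. (2011). \emph{Explicit $L^p$-norm estimates of
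infinitely divisible random vectors in Hilbert spaces with applications}. Ph.D.
thesis, University of Tennessee.

\end{thebibliography}

\end{document}
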